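\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\area}{\operatorname{area}}
\newcommand{\AVR}{\operatorname{AVR}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\vol}{\operatorname{vol}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Scalar curvature integrals and intermediate Ricci curvature]
{On scalar curvature integrals and intermediate Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

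\begin{abstract}
We prove a monotonicity formula of Bishop--Gromov type for the total scalar
curvature of balls around a pole, and determine which intermediate Ricci
curvature conditions imply it. We answer Yau's question about the growth of
the total scalar curvature for $n$-manifolds with $\Ric_{n-3} \ge 0$ that have
either a pole or a convex exhaustion function of linear growth.
\end{abstract}

\maketitle

\section{Introduction}

Yau asked whether a complete noncompact $n$-dimensional Riemannian manifold $M$
with nonnegative Ricci curvature must satisfy
\begin{equation} \label{yau}
\limsup_{r \rightarrow \infty} \: r^{2-n} \int_{B(p,r)} R < \infty,
\end{equation}
where $R$ is the scalar curvature \cite[Problem 9]{Yau}. With nonnegative
sectional curvature the answer is yes. Recall that $p$ is a pole if $\exp_p$ is
a diffeomorphism. We write $\omega_n$ for the volume of the unit ball in $\R^n$,
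and $\AVR$ for the asymptotic volume ratio.

\begin{theorem}[Petrunin \cite{Petrunin}, Xu \cite{Xu}] \label{known}
Let $M$ be complete and noncompact, of dimension $n \ge 3$, with nonnegative
sectional curvature.
\begin{enumerate}
\item For all $p$ and $r$, one has $\int_{B(p,r)} R \le C(n) r^{n-2}$.
\item If $M$ has a pole then $r^{2-n} \int_{B(p,r)} R$ has a limit as
$r \rightarrow \infty$, which is at most $4 \pi \omega_{n-2} (1 - \AVR)$.
\end{enumerate}
\end{theorem}

With only nonnegative Ricci curvature the answer is no, by recent examples of
Cheng, Hao--Zhu and Xu. In fact, for each $n \ge 4$, Cheng constructed a
counterexample that has a pole. We refer to \cite{Xu} for these examples, for
the three dimensional case, and for positive results about K\"ahler and locally
conformally flat manifolds.

This leaves the question of how much of the sectional curvature assumption is
needed. Given $1 \le k \le n-1$, one says that $\Ric_k \ge 0$ if
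$\sum_{i=1}^k K(v, e_i) \ge 0$ for all orthonormal vectors $v, e_1, \ldots, e_k$,
where $K$ denotes sectional curvature. The condition becomes weaker as $k$
increases. Theorem \ref{known} concerns $k = 1$ and the counterexamples concern
$k = n-1$. I do not know of earlier results on (\ref{yau}) for the values in
between.

Our first result treats manifolds with a pole, for all $k \le n-3$. If $\Omega$
is a compact smooth domain whose boundary has mean curvature $H$, put
\begin{equation} \label{defV}
\V(\Omega) = \int_\Omega R \: + \: 2 \int_{\partial \Omega} H.
\end{equation}
Our convention is that $H = \frac{n-1}{r}$ for a Euclidean ball of radius $r$.

\begin{theorem} \label{pole}
Let $M$ be a complete Riemannian manifold of dimension $n \ge 4$ with
$\Ric_{n-3} \ge 0$, and let $p$ be a pole. Then
\begin{enumerate}
\item The function $r^{2-n} \: \V(B(p,r))$ is nonincreasing in $r$.
\item For all $r > 0$,
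\begin{equation} \label{comparison}
\int_{B(p,r)} R \: \le \: \V(B(p,r)) \: \le \: 2n(n-1) \omega_n r^{n-2}.
\end{equation}
The second inequality is an equality if and only if $B(p,r)$ is isometric to a
Euclidean ball.
\item The function $r^{2-n} \int_{B(p,r)} R$ has a limit as
$r \rightarrow \infty$, which is at most
$4 \pi (n-1) \omega_{n-2} (1 - \AVR)$.
\end{enumerate}
\end{theorem}

There is no assumption about volume growth. When $n = 4$ the curvature
hypothesis is just nonnegative sectional curvature. When $n \ge 5$ it allows
negative sectional curvatures. In those dimensions it holds, for instance, if
$M$ has $2$-nonnegative curvature operator or is weakly PIC1, since either
condition implies that $\Ric_2 \ge 0$.

The range of $k$ in the monotonicity statement cannot be enlarged.

\begin{theorem} \label{sharp}
For each $n \ge 4$, there is a complete metric on $\R^n$ with
$\Ric_{n-2} \ge 0$ and a pole $p$, for which $r^{2-n} \: \V(B(p,r))$ fails to be
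nonincreasing.
\end{theorem}

Thus for $n \ge 4$, the condition $\Ric_k \ge 0$ implies the monotonicity around
a pole if and only if $k \le n-3$.

Our last result replaces the pole by a convex function. Here the distance
function can have a cut locus, and the convex function need not be smooth.

\begin{theorem} \label{convex}
Let $M$ be a complete connected Riemannian manifold of dimension $n \ge 4$ with
$\Ric_{n-3} \ge 0$. Let $F : M \rightarrow [0, \infty)$ be continuous, proper and
convex along geodesics. Then there is some $C < \infty$ so that for all $t \ge 1$,
\begin{equation} \label{sublevel}
\int_{\{F \le t\}} R \: \le \: C t^{n-2}.
\end{equation}
In particular, if $F$ has at most linear growth then {\rm (\ref{yau})} holds.
\end{theorem}

Any complete noncompact manifold of nonnegative sectional curvature has such a
function of linear growth \cite{CG}. An application of Theorem \ref{convex} to
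steady Ricci solitons is in Example \ref{soliton}.

The proofs of Theorems \ref{pole} and \ref{convex} pair the Einstein tensor with
the Hessian of the squared distance function. For nonnegative sectional
curvature, this pairing was used by Xu \cite{Xu}. Related estimates for the
intrinsic scalar curvature of distance spheres, again with nonnegative sectional
curvature when $n \ge 4$, are due to Hu \cite{Hu}. Those arguments use the full
Hessian comparison theorem, which is not available to us. The main point of the
present paper is that only traces of the Hessian over $(n-2)$-planes are needed.
Both the Einstein tensor and the corresponding boundary tensor of a convex domain
are nonnegative combinations of projections onto such planes, and
$\Ric_{n-3} \ge 0$ controls precisely these traces.

We do not settle Yau's question for intermediate Ricci curvature in general. We
do not know whether (\ref{yau}) holds for $\Ric_{n-3} \ge 0$ without a pole or a
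convex function. Theorem \ref{sharp} is about monotonicity and does not decide
(\ref{yau}) for $k = n-2$. Also, the constant in Theorem \ref{pole}(3) is $n-1$
times the sharp constant in Theorem \ref{known}(2), and we do not claim that it
is optimal.

\section{Proof of Theorem \ref{pole}}

We say that a symmetric $2$-tensor $P$ on $M$ is \emph{admissible} if
\begin{equation} \label{admissible}
0 \: \le \: P \: \le \: \frac{\Tr P}{n-2} \: g.
\end{equation}
Admissible tensors form a convex cone. Put
\begin{equation} \label{defG}
G = \frac12 R g - \Ric,
\end{equation}
so that $\diver G = 0$ and $\Tr G = \frac{n-2}{2} R$.

\begin{lemma} \label{einstein}
If $\Ric_{n-2} \ge 0$ then $G$ is admissible.
\end{lemma}
\begin{proof}
The upper bound in (\ref{admissible}) says that $\Ric \ge 0$, which follows from
$\Ric_{n-2} \ge 0$. If $v$ is a unit vector and $\{e_i\}_{i=1}^{n-1}$ is an
orthonormal basis of $v^\perp$ then
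\begin{equation}
G(v,v) = \frac12 \sum_{i=1}^{n-1} \: \sum_{j \neq i} K(e_i, e_j).
\end{equation}
Each inner sum has $n-2$ terms and so is nonnegative.
\end{proof}

Given $p \in M$, put
\begin{equation} \label{defB}
r = d(p, \cdot), \qquad u = \frac12 r^2, \qquad B = g - \Hess u.
\end{equation}
The first step in the next proof is the Hessian comparison for intermediate
Ricci curvature; see \cite{Shen,Wu}.

\begin{lemma} \label{pairing}
Suppose that $\Ric_{n-3} \ge 0$. If $x$ is not in the cut locus of $p$ and $P$ is
admissible at $x$ then $\langle P, B \rangle \ge 0$ at $x$.
\end{lemma}
\begin{proof}
As $B$ vanishes at $p$, we can assume that $x \neq p$. Put $k = n-3$. Let
$\gamma$ be the unit speed minimal geodesic from $p$ to $x$. Let $A$ be the shape
operator of the distance spheres along $\gamma$. Given parallel orthonormal
fields $e_1, \ldots, e_k$ that are normal to $\gamma$, put
$\phi = \sum_i \langle A e_i, e_i \rangle$. The Riccati equation gives
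\begin{equation} \label{riccati}
\phi^\prime = - \sum_i |A e_i|^2 - \sum_i K(\gamma^\prime, e_i)
\le - \: \frac{\phi^2}{k}.
\end{equation}
Hence $(r^2 \phi - kr)^\prime \le - \frac{1}{k} (r \phi - k)^2 \le 0$. Since
$r^2 \phi - kr$ tends to zero as $r \rightarrow 0$, we obtain $r \phi \le k$.

The vector $\gamma^\prime$ lies in the kernel of $B$, and $B = I - rA$ on its
orthogonal complement. Thus any $n-3$ of the eigenvalues of $B$ on the complement
have nonnegative sum. By averaging, so do any $n-2$ of them. It follows that if
$b_1 \le \ldots \le b_n$ are all of the eigenvalues of $B$, including the zero
eigenvalue, then $b_1 + \ldots + b_{n-2} \ge 0$.

Let $P_{ii}$ be the diagonal entries of $P$ in a corresponding orthonormal
eigenbasis and put $c = \frac{\Tr P}{n-2}$. Then $0 \le P_{ii} \le c$ and
$\sum_i P_{ii} = (n-2)c$. Therefore
\begin{equation}
\langle P, B \rangle - c \sum_{i \le n-2} b_i =
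\sum_{i \le n-2} (P_{ii} - c)(b_i - b_{n-2}) +
\sum_{i > n-2} P_{ii} (b_i - b_{n-2}) \ge 0,
\end{equation}
and the lemma follows.
\end{proof}

Let $\Omega$ be a compact smooth domain with boundary $\Sigma$, outward unit
normal $\nu$ and shape operator $A = \nabla \nu$. Let $\Pi$ be the orthogonal
projection onto $T\Sigma$. We extend $A$ by zero on $\nu$ and put
\begin{equation} \label{defT}
T = H \Pi - A, \qquad Q = G(\nu, \nu) + H^2 - |A|^2.
\end{equation}
Since $\Tr T = (n-2) H$, we have
\begin{equation} \label{trace}
\int_\Omega \Tr G + \int_\Sigma \Tr T = \frac{n-2}{2} \: \V(\Omega).
\end{equation}
The following identities are of the classical Minkowski type; compare
\cite{Reilly}. They hold without any curvature assumption.

\begin{lemma} \label{minkowski}
For any smooth vector field $Z$,
\begin{equation} \label{mink}
\int_\Omega \langle G, \nabla Z \rangle + \int_\Sigma \langle T, \nabla Z \rangle
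= \int_\Sigma Q \: \langle Z, \nu \rangle.
\end{equation}
If $\Omega_t$ is a smooth family of domains whose boundaries move with outward
normal speed $w$ then
\begin{equation} \label{variation}
\frac{d}{dt} \V(\Omega_t) = 2 \int_{\partial \Omega_t} Q w.
\end{equation}
\end{lemma}
\begin{proof}
Along $\Sigma$, write $Z = Z^\top + z \nu$. As $G$ is divergence-free,
\begin{equation} \label{interior}
\int_\Omega \langle G, \nabla Z \rangle =
\int_\Sigma \left( z \: G(\nu, \nu) - \Ric(\nu, Z^\top) \right).
\end{equation}
For $e \in T\Sigma$, the tangential part of $\nabla_e Z$ is
$\nabla^\Sigma_e Z^\top + z Ae$. The Codazzi equation gives
$\diver_\Sigma T = - \Ric(\nu, \cdot)$ on $T\Sigma$. Integrating by parts,
\begin{equation} \label{boundary}
\int_\Sigma \langle T, \nabla Z \rangle =
\int_\Sigma \left( z \: (H^2 - |A|^2) + \Ric(\nu, Z^\top) \right).
\end{equation}
The sum of (\ref{interior}) and (\ref{boundary}) is (\ref{mink}).

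Under the normal variation, the derivative of $H$ is
$- \triangle_\Sigma w - (|A|^2 + \Ric(\nu, \nu)) w$ and the logarithmic derivative
of the area form is $Hw$. Hence the derivative of $\V(\Omega_t)$ is
$\int_\Sigma (R - 2 \Ric(\nu, \nu) + 2H^2 - 2|A|^2) w$, which is
(\ref{variation}).
\end{proof}

Now let $M$ and $p$ be as in Theorem \ref{pole}. Write $\V(r) = \V(B(p,r))$ and
$\Sigma_r = \partial B(p,r)$. The function $u$ is smooth, and $\nabla u = r \nu$
on $\Sigma_r$. Taking $Z = \nabla u$ in Lemma \ref{minkowski} and using
(\ref{trace}) gives
\begin{equation} \label{main}
(n-2) \V(r) - r \V^\prime(r) =
2 \int_{B(p,r)} \langle G, B \rangle + 2 \int_{\Sigma_r} \langle T, B \rangle.
\end{equation}
The first integrand on the right-hand side is nonnegative by Lemmas
\ref{einstein} and \ref{pairing}. The distance spheres need not be convex, so we
treat the second integrand directly.

\begin{lemma} \label{spheres}
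On $\Sigma_r$ we have $0 \le rH \le n-1$ and
\begin{equation} \label{TB}
\langle T, B \rangle = \frac{n-2}{n-1} \: H \: (n-1-rH) +
r \left| A - \frac{H}{n-1} \Pi \right|^2 \ge 0.
\end{equation}
\end{lemma}
\begin{proof}
Along a geodesic from $p$ we have $H^\prime \le - \frac{H^2}{n-1}$. As in the
proof of Lemma \ref{pairing}, this gives $rH \le n-1$. If $H$ were negative at
some point then it would diverge to $- \infty$ within a finite distance, which is
impossible since $p$ is a pole. Finally, $B = \Pi - rA$, so
$\langle T, B \rangle = (n-2) H - r H^2 + r |A|^2$. This is equivalent to the
equality in (\ref{TB}).
\end{proof}

Part (1) of the theorem follows from (\ref{main}). We have
\begin{equation}
\lim_{r \rightarrow 0} r^{2-n} \: \V(r) = 2n(n-1) \omega_n.
\end{equation}
Together with $H \ge 0$, this proves (\ref{comparison}).

Suppose that the second inequality in (\ref{comparison}) is an equality at $r_0$.
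Then (\ref{TB}) vanishes for $0 < r \le r_0$. Hence $rH$ only takes the values
$0$ and $n-1$. It is continuous and tends to $n-1$ at $p$, so it always equals
$n-1$. Then $A = \frac{1}{r} \Pi$, and so $\exp_p$ is an isometry on the ball of
radius $r_0$. The converse is clear. This proves part (2).

For part (3), put $S(r) = \int_{B(p,r)} R$ and $a(r) = \area(\Sigma_r)$, so that
$\V = S + 2 a^\prime$. By part (1), the nonnegative function $r^{2-n} \: \V(r)$
has a limit $v_\infty \le 2n(n-1) \omega_n$. By the Bishop--Gromov theorem,
$r^{1-n} a(r)$ converges to $n \omega_n \AVR$. Put
$L = v_\infty - 2n(n-1) \omega_n \AVR$. Then for each $\lambda > 1$,
\begin{equation}
\lim_{r \rightarrow \infty} r^{1-n} \int_r^{\lambda r} S(s) \: ds =
\frac{\lambda^{n-1} - 1}{n-1} \: L.
\end{equation}
As $S$ is nondecreasing, the integral lies between $(\lambda - 1) r S(r)$ and
$(\lambda - 1) r S(\lambda r)$. Letting $\lambda \rightarrow 1$ shows that
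$r^{2-n} S(r)$ converges to $L$. Since $n \omega_n = 2 \pi \omega_{n-2}$, we have
$L \le 4 \pi (n-1) \omega_{n-2} (1 - \AVR)$. The proof of Theorem \ref{pole} is
complete.

\begin{remark}
The condition $\Ric_{n-3} \ge 0$ was only used in (\ref{riccati}). Hence in
Theorem \ref{pole} it is enough to assume that $\Ric_{n-2} \ge 0$ and that
$\sum_{i=1}^{n-3} K(\nabla r, e_i) \ge 0$ for all orthonormal vectors
$e_1, \ldots, e_{n-3}$ normal to $\nabla r$.
\end{remark}

\section{Proof of Theorem \ref{sharp}}

The example is close to a cone at every large scale, with a cross-section that
changes slowly. This type of construction is due to Colding and Naber \cite{CN}.

Put $m = n-1 \ge 3$. We call a self-adjoint endomorphism field on $S^m$
\emph{good} if at each point, the sum of its $m-1$ lowest eigenvalues is
positive. Given a smooth path $\{h_\tau\}_{\tau \in [0,1]}$ of metrics on $S^m$,
put
\begin{equation}
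\beta_\tau = - \: \frac12 h_\tau^{-1} \frac{\partial h_\tau}{\partial \tau},
\qquad
J(\tau) = \int_{(S^m, h_\tau)} \left( R_{h_\tau} + m(m-1) \right).
\end{equation}

\begin{lemma} \label{path}
There is a smooth path $\{h_\tau\}_{\tau \in [0,1]}$ such that
\begin{enumerate}
\item Each $h_\tau$ has sectional curvature greater than one,
\item Each $\beta_\tau$ is good,
\item For $\tau$ near zero, $h_\tau$ is a constant multiple of the unit round
metric, and
\item $J^\prime(1) > 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h_*$ be the induced metric on the ellipsoid
\begin{equation}
x_0^2 + \kappa (x_1^2 + x_2^2) + x_3^2 + \ldots + x_m^2 = 1,
\end{equation}
and let $G_*$ be the corresponding tensor (\ref{defG}). At the point
$x = (1, 0, \ldots, 0)$, the principal curvatures are
$\kappa, \kappa, 1, \ldots, 1$. In the principal frame at $x$, as
$\kappa \rightarrow \infty$, the first two diagonal entries of $G_*$ are
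$O(\kappa)$ and the third is $\kappa^2 + O(\kappa)$. The matrix
$\diag(2, 2, -1, 0, \ldots, 0)$ has its $m-1$ lowest eigenvalues summing to one.
We fix $\kappa$ large enough that the inner product of this matrix with $G_*$ is
negative.

Extend the matrix to a smooth self-adjoint field near $x$. Multiply it by a
nonnegative bump function with small support, and add a small positive multiple
of the identity. The result is a good field $\beta_*$ on $S^m$ with
$\int \langle G_*, \beta_* \rangle < 0$.

Using ellipsoids, choose a smooth path of positively curved metrics that is the
unit round metric for $\tau$ near zero and is $h_*$ for $\tau \ge \frac12$. Add to
it $-2 \psi(\tau) \: h_*(\beta_* \cdot, \cdot)$, where $\psi$ is supported near
$\tau = 1$, with $\psi(1) = 0$ and $\psi^\prime(1) = 1$. If $\sup |\psi|$ is small
then the new path $\widehat{h}_\tau$ consists of positively curved metrics. It
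has $\widehat{\beta}_1 = \beta_*$, so $\widehat{\beta}_\tau$ is good for $\tau$
near one. By the first variation formula for the total scalar curvature,
\begin{equation} \label{increase}
\frac{d}{d\tau} \Big|_{\tau = 1} \int_{(S^m, \widehat{h}_\tau)}
R_{\widehat{h}_\tau} = - 2 \int \langle G_*, \beta_* \rangle > 0.
\end{equation}

Now choose a smooth nondecreasing function $\mu$ on $[0,1]$, constant near one,
so that $\widehat{\beta}_\tau + \mu^\prime(\tau) I$ is good for all $\tau$. For
$\lambda > 0$, put $h_\tau = \lambda^2 e^{-2\mu(\tau)} \widehat{h}_\tau$. Then (2)
and (3) hold, and (1) holds for small $\lambda$. The contribution of
(\ref{increase}) to $J^\prime(1)$ is a positive multiple of $\lambda^{m-2}$, while
that of the volume term is $O(\lambda^m)$. Hence (4) also holds for small
$\lambda$.
\end{proof}

Given $\epsilon > 0$, put $\tau(s) = (1 + e^{-\epsilon s})^{-1}$. With a dot
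denoting $\frac{d}{ds}$, we have $0 < \dot{\tau} \le \epsilon$ and
$|\ddot{\tau}| \le \epsilon \dot{\tau}$. On $(0, \infty) \times S^m$, consider the
metric
\begin{equation}
g_\epsilon = dr^2 + r^2 h_{\tau(\log r)}.
\end{equation}
In the rest of this section, $c$ and $C$ are positive constants that depend only
on the path $\{h_\tau\}$.

\begin{lemma} \label{curvature}
If $\epsilon$ is small then $g_\epsilon$ has $\Ric_{n-2} \ge 0$.
\end{lemma}
\begin{proof}
Put $\nu = \partial_r$. The slices have shape operator $A = \frac{1}{r} (I - B)$,
where $B = \dot{\tau} \beta_\tau$. By the Riccati equation, $r^2$ times the Jacobi
operator of $\nu$ is
\begin{equation} \label{radial}
B + \dot{B} - B^2 = \dot{\tau} \left( \beta_\tau + O(\epsilon) \right).
\end{equation}
Together with the Gauss and Codazzi equations, this shows that in an orthonormal
frame adapted to the slices,
\begin{equation} \label{expansion}
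r^2 \Rm = E + \dot{\tau} E_1.
\end{equation}
Here $E$ is the curvature tensor of $h_\tau$ minus the tensor of constant
curvature one, extended by zero in the $\nu$-direction, and $|E_1| \le C$. The
Jacobi operator of $\nu$ with respect to $E_1$ is $\beta_\tau + O(\epsilon)$.

Let $v, w_1, \ldots, w_{n-2}$ be orthonormal. Write $v = a \nu + b e$, where $e$
is a unit vector tangent to the slice and $b \ge 0$. Let $w_i^\prime$ be the
projection of $w_i$ onto the orthogonal complement of $\nu$ and $e$. The span of
$\nu$ and $e$ meets $v^\perp$ in a line, so
$\sum_i |w_i^\prime|^2 \ge n-3 \ge 1$. By Lemma \ref{path}(1), the contribution of
$E$ to $r^2 \sum_i K(v, w_i)$ is therefore at least $c b^2$.

The frame $v, w_1, \ldots, w_{n-2}$ is within distance $Cb$ of an orthonormal
frame whose first vector is $\pm \nu$. Since $n-2 = m-1$, Lemma \ref{path}(2)
implies that for small $\epsilon$, the contribution of $\dot{\tau} E_1$ is at
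least $\dot{\tau}(c - Cb)$. Altogether,
\begin{equation}
r^2 \sum_i K(v, w_i) \ge c b^2 + \dot{\tau} (c - Cb) \ge
\dot{\tau} \left( c - \frac{C^2}{4c} \dot{\tau} \right).
\end{equation}
This is nonnegative when $\epsilon$ is small.
\end{proof}

Let $\V_\epsilon(r)$ be the quantity (\ref{defV}) for the region
$(0,r] \times S^m$, with the boundary term taken on the outer boundary. From
(\ref{expansion}),
\begin{equation}
r^2 R = R_{h_\tau} - m(m-1) + O(\epsilon), \qquad rH = m + O(\epsilon).
\end{equation}
Putting $s = \log r$, we obtain
\begin{equation}
r^{2-n} \int_{(0,r] \times S^m} R =
\int_{-\infty}^s e^{(m-1)(\sigma - s)} \int_{(S^m, h_{\tau(\sigma)})}
\left( R_{h_{\tau(\sigma)}} - m(m-1) \right) d\sigma + O(\epsilon).
\end{equation}
Since $|\tau(\sigma) - \tau(s)| \le \epsilon |\sigma - s|$, it follows that
uniformly in $r$,
\begin{equation}
r^{2-n} \: \V_\epsilon(r) = \frac{J(\tau(\log r))}{m-1} + O(\epsilon).
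\end{equation}
By Lemma \ref{path}(4), we can fix $\epsilon$ small enough that Lemma
\ref{curvature} applies and that there are $r_1 < r_2$ with
\begin{equation} \label{violation}
r_1^{2-n} \: \V_\epsilon(r_1) < r_2^{2-n} \: \V_\epsilon(r_2).
\end{equation}

It remains to smooth the tip. For small $r$ we have
$g_\epsilon = dr^2 + f(r)^2 g_{S^m}$. The function $f$ is increasing, with
$f(0^+) = 0$. It has $f^\prime(0^+) < 1$ by Lemma \ref{path}(1), and it is concave
by (\ref{radial}). Given a small $r_0 > 0$, replace $f$ near the tip by
$\min(r - r_0, f(r))$ for $r \ge r_0$, and round off the corner while keeping the
function concave. This changes the metric only where $r = O(r_0)$. The new
function satisfies $0 < f^\prime \le 1$ and $f^{\prime \prime} \le 0$ there, so
the sectional curvature is nonnegative in the modified region.

We obtain a smooth complete metric on $\R^n$ with $\Ric_{n-2} \ge 0$. The point
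$p$ corresponding to $r = r_0$ is a pole, with distance function $r - r_0$. The
total scalar curvature of the modified region is
\begin{equation}
\vol(S^m) \int \left( -2m f^{\prime \prime} f^{m-1} +
m(m-1) \left( 1 - (f^\prime)^2 \right) f^{m-2} \right) dr = O(r_0^{m-1}).
\end{equation}
If $r_0$ is small then the strict inequality (\ref{violation}) therefore persists
for the balls around $p$ of radii $r_1 - r_0$ and $r_2 - r_0$. Theorem
\ref{sharp} follows.

\section{Proof of Theorem \ref{convex}}

After subtracting a constant from $F$, we can assume that $F(p) = 0$ for some
$p \in M$. Define $u$ as in (\ref{defB}). It is locally semiconcave \cite{MM}.
Hence its distributional Hessian is a tensor-valued Radon measure with
nonpositive singular part. We now interpret $B = g - \Hess u$ as such a measure.

\begin{lemma} \label{weak}
If $P$ is a continuous admissible tensor field with compact support then
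$\int_M \langle P, B \rangle \ge 0$.
\end{lemma}
\begin{proof}
The singular part of $B$ is nonnegative and $P \ge 0$. The cut locus of $p$ is
closed and has measure zero. Hence the density of the absolutely continuous part
of $B$ agrees almost everywhere with the tensor in Lemma \ref{pairing}.
\end{proof}

Fix $t_0 \ge 2$ and put $X = \{F \le t_0 + 3\}$. This set is compact and contains
every geodesic segment whose endpoints lie in it. By the smoothing theorem of
Greene and Wu \cite[Proposition 2.3]{GW}, there are smooth functions $F_i$,
defined near $X$, and numbers $\epsilon_i \rightarrow 0$ so that on $X$,
\begin{equation} \label{smoothing}
|F_i - F| \le \epsilon_i, \qquad \Hess F_i \ge - \epsilon_i g.
\end{equation}
We only consider large $i$. Until the last step of the proof, $C$ denotes a
constant that can depend on $t_0$ but not on $i$. Put
\begin{equation}
\Omega_{i,t} = \{x \in X : F_i(x) \le t\}, \qquad
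U_i = \{x \in X : 1 \le F_i(x) \le t_0 + 1\}.
\end{equation}

\begin{lemma} \label{gradient}
There are $\delta_i, \eta_i \rightarrow 0$, with $\eta_i \ge \epsilon_i$, so that
the following statements hold.
\begin{enumerate}
\item $\langle \nabla F_i, \nabla u \rangle \ge F_i - \delta_i$ almost everywhere
on $X$.
\item $C^{-1} \le |\nabla F_i| \le C$ on $U_i$.
\item On $U_i$, the shape operator of the level sets of $F_i$ satisfies
$\widetilde{A} := A + \eta_i \Pi \ge 0$.
\item With $\widetilde{H} = \Tr \widetilde{A}$, we have
$\int_{U_i} \widetilde{H} \le C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\gamma : [0,1] \rightarrow X$ be a minimal geodesic from $p$ to $x \in X$.
From (\ref{smoothing}) and Taylor's formula,
\begin{equation} \label{star}
\langle \nabla F_i(x), \gamma^\prime(1) \rangle \ge
F_i(x) - F_i(p) - \frac12 \epsilon_i \: d(p,x)^2.
\end{equation}
Away from the cut locus, $\gamma^\prime(1) = \nabla u(x)$. This proves (1) and the
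lower bound in (2). For the upper bound, note that $U_i$ lies in the compact
subset $\{F \le t_0 + 2\}$ of the interior of $X$. We can therefore apply Taylor's
formula along a geodesic of fixed length that starts in the direction of
$\nabla F_i$. As $A$ is the tangential part of $\Hess F_i / |\nabla F_i|$,
statement (3) follows from (2).

Next, on $U_i$ we have
\begin{equation} \label{meancurv}
|\nabla F_i| \: H = \triangle F_i - \Hess F_i(\nu, \nu) \le
\triangle F_i + n \epsilon_i.
\end{equation}
The right-hand side is nonnegative on all of $X$. If $\zeta$ is a smooth function
supported in the interior of $X$ then
\begin{equation} \label{laplace}
\lim_{i \rightarrow \infty} \int_M \zeta \: (\triangle F_i + n \epsilon_i) =
\int_M F \triangle \zeta.
\end{equation}
Taking $\zeta \ge 0$ to be one on $\{F \le t_0 + 2\}$ proves (4).
\end{proof}

For $t \in [1, t_0 + 1]$, the set $\Omega_{i,t}$ is a compact smooth domain. Put
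$\V_i(t) = \V(\Omega_{i,t})$.

\begin{lemma} \label{almost}
If $1 \le s \le t \le t_0 + 1$ then
\begin{equation}
(t - \delta_i)^{2-n} \: \V_i(t) \le (s - \delta_i)^{2-n} \: \V_i(s) + C \eta_i.
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi$ be a smooth function with compact support in $(1, t_0 + 1)$ and values
in $[0,1]$. The constants below are independent of $\chi$. Put
$\phi(t) = \int_t^\infty \chi$. With $T$ and $Q$ defined by (\ref{defT}) for the
level sets of $F_i$, put
\begin{equation}
P = \phi(F_i) \: G + \chi(F_i) \: |\nabla F_i| \: T.
\end{equation}
Extended by zero outside of $X$, this is a smooth tensor field on $M$ with compact
support. Apply (\ref{mink}) to $\Omega_{i,t}$, multiply by $\chi(t)$ and integrate
in $t$. The coarea formula gives
$\int_M \langle P, \nabla Z \rangle =
\int_M \chi(F_i) \: Q \: \langle Z, \nabla F_i \rangle$ for all smooth $Z$. That
is, $\diver P = - \chi(F_i) \: Q \: \nabla F_i$. Using the definition of the
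distributional Hessian, along with (\ref{trace}), we obtain
\begin{equation} \label{weakmain}
\int_M \chi(F_i) \: Q \: \langle \nabla F_i, \nabla u \rangle =
\frac{n-2}{2} \int \chi \: \V_i \: dt - \int_M \langle P, B \rangle.
\end{equation}

Put $\widetilde{T} = \widetilde{H} \Pi - \widetilde{A}$. Because
$\widetilde{A} \ge 0$, its eigenvalues lie in $[0, \widetilde{H}]$. Its trace is
$(n-2) \widetilde{H}$, so it is admissible. We have
$T = \widetilde{T} - (n-2) \eta_i \Pi$. Thus $P$ differs from a smooth admissible
tensor field, supported in $X$, by a tensor field of norm at most $C \eta_i$. As
$B$ has finite total variation on $X$, Lemma \ref{weak} gives
\begin{equation} \label{error1}
\int_M \langle P, B \rangle \ge - C \eta_i.
\end{equation}

Next,
\begin{equation}
H^2 - |A|^2 = \widetilde{H}^2 - |\widetilde{A}|^2 - 2(n-2) \eta_i \widetilde{H}
+ (n-1)(n-2) \eta_i^2.
\end{equation}
Since $\widetilde{A} \ge 0$ and $G \ge 0$, it follows that
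$Q \ge - 2(n-2) \eta_i \widetilde{H}$. By Lemma \ref{gradient}, the function
$\langle \nabla F_i, \nabla u \rangle - F_i + \delta_i$ takes values in $[0, C]$
almost everywhere on $U_i$. Hence
\begin{align} \label{error2}
\int_M \chi(F_i) \: Q \: \langle \nabla F_i, \nabla u \rangle
& \ge \int_M \chi(F_i) \: Q \: (F_i - \delta_i) - C \eta_i \\
& = \frac12 \int \chi(t) \: (t - \delta_i) \: \V_i^\prime(t) \: dt - C \eta_i.
\notag
\end{align}
In the last line we used the coarea formula and (\ref{variation}) with
$w = |\nabla F_i|^{-1}$.

Combining (\ref{weakmain}), (\ref{error1}) and (\ref{error2}) gives
\begin{equation}
\int \chi(t) \left( (t - \delta_i) \V_i^\prime(t) - (n-2) \V_i(t) \right) dt
\le C \eta_i.
\end{equation}
As $\chi$ is arbitrary, the positive part of the expression in parentheses has
integral at most $C \eta_i$ over $[1, t_0 + 1]$. Since $t - \delta_i \ge \frac12$,
the same holds for the positive part of the derivative of
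$(t - \delta_i)^{2-n} \: \V_i(t)$, after increasing $C$. The lemma follows.
\end{proof}

To finish, put
\begin{equation}
\widetilde{\V}_i(t) = \int_{\Omega_{i,t}} R +
2 \int_{\partial \Omega_{i,t}} \widetilde{H}.
\end{equation}
Both terms are nonnegative. By the coarea formula,
$\int_1^{t_0+1} |\widetilde{\V}_i - \V_i| \: dt \le C \eta_i$. Averaging the
inequality of Lemma \ref{almost} over $s \in [1,2]$ and $t \in [t_0, t_0 + 1]$
gives
\begin{equation} \label{average}
(t_0 + 2)^{2-n} \int_{\{F \le t_0 - 1\}} R \: \le \:
2^{n-2} \int_1^2 \widetilde{\V}_i(s) \: ds + C \eta_i.
\end{equation}
Fix a smooth function $\zeta \ge 0$ that is one on $\{F \le 3\}$ and is supported
in $\{F < 4\}$. From (\ref{meancurv}) and (\ref{laplace}),
\begin{equation} \label{initial}
\limsup_{i \rightarrow \infty} \int_1^2 \widetilde{\V}_i(s) \: ds \: \le \:
\int_{\{F \le 3\}} R + 2 \int_M F \triangle \zeta.
\end{equation}
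The right-hand side of (\ref{initial}) is independent of $t_0$. Letting
$i \rightarrow \infty$ in (\ref{average}) proves (\ref{sublevel}). If $F$ has at
most linear growth then there is a constant $\Lambda$ so that
$B(p,r) \subset \{F \le \Lambda r\}$ for all $r \ge 1$, which gives (\ref{yau}).
The proof of Theorem \ref{convex} is complete.

\begin{example} \label{soliton}
Let $(M, g, f)$ be a complete steady gradient Ricci soliton of dimension
$n \ge 4$, so that $\Ric = \Hess f$. Suppose that $\Ric_{n-3} \ge 0$ and that $f$
is proper, with minimum value $f(p) = 0$. Then $f$ is convex. It is Lipschitz
because $R + |\nabla f|^2$ is constant. Thus (\ref{yau}) holds.

This also bounds the volume growth. Convexity and properness give some $c > 0$ so
that $|\nabla f| \ge c$ on $\{f \ge 1\}$. Since $\triangle f = R$, for $t \ge 1$ we
have
\begin{equation}
c \: \area(\{f = t\}) \le \int_{\{f \le t\}} R \le C t^{n-2}.
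\end{equation}
By the coarea formula, $\vol(B(p,r)) = O(r^{n-1})$ as $r \rightarrow \infty$.
\end{example}

\end{document}
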